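# Nonvanishing of exotic transfer differentials and the exact $C_4$-periodicity of Lubin–Tate theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wu constructed "exotic transfer" differentials in the $C_4$-slice spectral sequence of $BP^{((C_4))}\langle m\rangle$. He left open whether his two main families are nonzero for $m\ge3$, and the second family depended on a conjectural identity. We prove the identity and show that both families are nonzero for every $m$. The same argument determines the full $RO(C_4)$-periodicity lattice of Lubin–Tate theory at every even height, and shows that the Duan–Li–Shi vanishing line is sharp for $C_4$.

## 1. Introduction

Everything is 2-local. Let $\gamma$ generate $C_4$, let $\sigma$ and $\lambda$ be its sign and rotation representations, and let $\sigma_2$ be the sign representation of $C_2$. Put
$$X_m=BP^{((C_4))}\langle m\rangle,\qquad R_m=\pi^e_*X_m=\mathbb Z_{(2)}[t_i,\gamma t_i:1\le i\le m].$$
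Here $t_i$ is the generator of [BHSZ] in degree $2(2^i-1)$. We use the same symbol for its $C_2$-equivariant lift, which is $\bar t_{2^i-1}$ in [Wu]. Write $N=N_{C_2}^{C_4}$, $D_i=N(t_i)$ and $I_h=(2,v_1,\dots,v_{h-1})$. A differential $d_r(x)=y$ is *essential* if $y\ne0$ on $E_r$.

### Previously known results

**Theorem** (Wu [Wu, Theorem F and §5.5]). *Let $1\le h\le 2m$. Let $P\in\mathbb Z[T_1,\dots,T_m]$, with $|T_i|=2^i-1$, be homogeneous of degree $p\ge2^{h-1}$. Suppose that homogeneous $x,c\in R_m$ satisfy*
$$xv_h\equiv P(t_1\gamma t_1,\dots,t_m\gamma t_m)+c+\gamma c \pmod{I_h}.\tag{1}$$
*Then for $1\le q\le m$, $j\ge0$ and $r=2^{h+1}+2^{q+2}-5$, the slice spectral sequence of $X_m$ has a differential*
$$d_r\Big(\mathrm{tr}(xa_{\sigma_2})\,u_\lambda^{2^{h-1}}u_\sigma^{2^{q+1}j+2^q-p-1}\Big)=P(D_1,\dots,D_m)\,D_q\,u_\sigma^{2^{q+1}j}a_\lambda^{2^h+2^q-1}a_\sigma^{2^{q+1}-2}.\tag{2}$$

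The theorem does not say that (2) is essential, and Wu gives examples where it is not. He singles out two families.

* The longest family has $h=2m$, $q=m$ and $P=T_m^{2^m}$. It was known to be essential only for $m=1,2$, from the complete computations [HHR17, HSWX].
* The second has $h=2m-1$ and $q=m-1$, and requires identity (3) below. That identity was known for $m=2$ [HSWX]. Wu checked it by computer for $m=3,4$ and conjectured it in general. The family was known to be essential only for $m=2$.

Let $E=E_{2m}$ be the height $2m$ Lubin–Tate theory of [BHSZ], with its $C_4$-action. Call $V\in RO(C_4)$ a *period* if $\pi_0((\Sigma^{-V}E)^{hC_4})$ contains a class restricting to a unit of $E_*$. Duan, Hill, Li, Liu, Shi, Wang and Xu [D+, Theorem B] show that the lattice $\mathbb L$ of periods contains
$$\mathbb L'=\langle 1+\sigma+\lambda,\ \ 2^{m+1}(1-\sigma),\ \ 2^{2m+1}(2-\lambda)\rangle .$$
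They leave the determination of $\mathbb L$ open. For $m=1$ the further period $10-2\sigma-4\lambda$ is known [BBHS].

Duan, Li and Shi [DLS] show that differentials in the $RO(C_4)$-graded homotopy fixed point spectral sequence of $E$ have length at most $2^{2m+2}-3$, and that $E_\infty$ vanishes from that filtration on. Sharpness was known for $m\le2$.

### New results

**Theorem A.** *If $h=2q$ and $P$ contains a pure power of $T_q$ with odd coefficient, then (2) is essential. It remains so after multiplication by any powers of $D_q$ and $a_\lambda$. When $q=m$, this condition is also necessary for (2) to be essential.*

In particular, the longest family is essential for every $m$. Wu also constructs solutions of (1) with $h=2q$, $x=\gamma v_{2q}$ and $P=T_q^{2^q+1}+\cdots$. So $X_m$ has essential exotic transfer differentials of each length $2^{2q+1}+2^{q+2}-5=11,43,155,571,\dots$ with $q\le m$.

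**Theorem B.** *For every $m\ge2$ there is a homogeneous $c\in R_m$ with*
$$t_1v_{2m-1}\equiv (t_{m-1}\gamma t_{m-1})^{2^{m-1}-1}\,t_m\gamma t_m+c+\gamma c\pmod{I_{2m-1}}.\tag{3}$$
*The resulting differentials (2) with $q=m-1$, of length $2^{2m}+2^{m+1}-5$, are essential. They remain so after multiplication by any powers of $D_m$ and $a_\lambda$.*

The integer-graded differentials of [Wu, §5.5] are such multiples, so they too are essential.

**Theorem C.** *Let $m\ge1$.*

1. *The lattice of periods of $E_{2m}$ is exactly*
$$\mathbb L=\langle 1+\sigma+\lambda,\ \ 2^{m+1}(1-\sigma),\ \ 2^{2m}(2-\lambda)+2^m(1-\sigma)\rangle .$$
*Thus $[\mathbb L:\mathbb L']=2$ and $RO(C_4)/\mathbb L\cong\mathbb Z/2^m\oplus\mathbb Z/2^{2m+3}$. The least positive integer period is $2^{2m+3}$.*
2. *The homotopy fixed point spectral sequence has an essential differential of length $2^{2m+2}-3$, and $E_\infty$ is nonzero in filtration $2^{2m+2}-4$. So both bounds of [DLS] are sharp for $C_4$.*

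The proofs take place in the $C_2$-geometric fixed points, following the localized slice method of [MSZ23]. There the homotopy groups have a gap. We use the gap to prove a relation $D_m^{2^m}=a_\sigma^{2^{m+1}}B_m$, where $B_m$ is a new periodicity class. This relation supplies nonzero homotopy classes. The class $B_{m-1}$ then shows that multiplying them by $D_m$ cannot create a shorter differential.

## 2. Algebra

Throughout, put
$$M=2^m,\quad \mu=M-1,\quad t_i'=\gamma t_i,\quad t=t_m,\quad t'=t_m',\quad D=D_m .$$
Grade $\bar R_m=R_m/2$ by *weight*, with $|t_i|=|t_i'|=2^i-1$. Set $t_0=t_0'=1$, and $t_i=t_i'=0$ for $i>m$. By [BHSZ, Theorem 1.1],
$$v_k=\sum_{j=0}^k t_j'\,t_{k-j}^{2^j}\tag{4}$$
modulo $I_k$. We take (4) as the definition of $v_k$, which changes none of the statements above.

In the twisted polynomial ring $\bar R_m\{F\}$, where $Fx=x^2F$, put $f=\sum t_iF^i$ and $g=\sum t_i'F^i$. Then
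$$gf=1+\sum_{k\ge1} v_kF^k,\qquad fg=1+\sum_{k\ge1}(\gamma v_k)F^k .$$
Let $\Lambda_m=\bar R_m/(v_1,\dots,v_{2m})$ and $\Lambda_0=\mathbb F_2$. The regularity and the top degree in the next lemma are known [BHLSZ].

**Lemma 2.1.** *Let $m\ge1$.*

(a) *The sequence $v_1,\dots,v_{2m}$ is regular in $\bar R_m$, and $\gamma v_k\equiv v_k$ modulo $(v_1,\dots,v_{k-1})$.*

(b) *For $s<2m$, the element $tt'$ is a nonzerodivisor modulo $(v_1,\dots,v_s)$.*

(c) *The top degree of $\Lambda_m$ is $2\mu^2$, and it is spanned by $(tt')^\mu$.*

*Proof.* Over a field, $gf=1$ forces $f=g=1$, by comparing degrees in $F$. So the $v_k$ form a homogeneous system of parameters and are regular in any order. The congruence follows inductively from the coefficient of $F^k$ in $f(gf)=(fg)f$. This proves (a). Part (b) follows because $v_{2m}=t't^M$.

Wiebe's lemma [Wie] says that if a homogeneous system of parameters in a polynomial ring on $x_1,\dots,x_n$ is written as $\sum_j a_{kj}x_j$, then $\det(a_{kj})$ spans the socle of the quotient. Apply it to $v_k=t_k+\sum_{j\ge1}t_{k-j}^{2^j}t_j'$. The matrix is triangular, with determinant $t^{2+4+\dots+M}=t^{2\mu}$.

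Finally, modulo $(v_1,\dots,v_{2m-1})$ we have $0=v_{2m}+\gamma v_{2m}=tt'(t^\mu+t'^\mu)$. By (b), $t^\mu=t'^\mu$ there, so $t^{2\mu}=(tt')^\mu$. ∎

**Proposition 2.2.** *Identity (3) holds for all $m\ge2$.*

*Proof.* Let $Q=\bar R_m/(v_1,\dots,v_{2m-2})$. Put $v=v_{2m-1}$, $\omega=v_{2m}$, $\omega'=\gamma\omega$ and
$$\epsilon=t_1v+(t_{m-1}t'_{m-1})^{M/2-1}tt'\in Q .$$
This element has degree $M^2/2$. It is invariant, since $t_1=t_1'$ and $\gamma v=v$ in $Q$. Write $\hat H=\ker(1+\gamma)/\mathrm{im}(1+\gamma)$. We must show that $[\epsilon]=0$ in $\hat H(Q)$.

*Step 1: it suffices to kill $[\epsilon]$ by a power of $tt'$.* Since $Q/(t,t')=\Lambda_{m-1}$ is finite, $t,t'$ is a regular sequence on $Q$. Hence $(t,t')/(tt')$ is the direct sum of two summands interchanged by $\gamma$. It follows that
$$\hat H(Q/tt')\cong\hat H(\Lambda_{m-1}),$$
which vanishes in degrees $\ge M^2/2$. By the long exact sequence, $tt'$ acts injectively on $\hat H(Q)$ in these degrees.

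*Step 2: a local computation.* Let $\mathfrak p=(t_i,t_i':1\le i<m)\subset Q$. It contains $t+t'$ because $v_m=0$, and $Q/\mathfrak p=\mathbb F_2[t]$. Let $Q'$ be obtained by inverting the homogeneous elements outside $\mathfrak p$. Write $\sim$ for equality up to a homogeneous unit of $Q'$. Note that $\omega\sim1$ and $v\in\mathfrak p$.

For $1\le i\le m$, the coefficient of $F^{2m-1+i}$ in $f(gf)=(fg)f$ gives
$$t_{i-1}\big(\omega^{2^{i-1}}+\omega't_{i-1}^{M^2-1}\big)=t_iv\big(v^{2^i-1}+t_i^{M^2/2-1}\big).$$
Taking $i=m$ gives $t_{m-1}\sim v$. Descending on $i$, we get $t_{i-1}\sim t_iv^{2^i}$ for $2\le i<m$. Taking $i=1$ gives $\omega+\omega'\sim t_1v^2$. Therefore
$$t_1\sim v^{M-3},\qquad \omega+\omega'\sim v^{M-1},\qquad \mathfrak pQ'=vQ'.$$

Each summand of $\epsilon$ is thus $v^{M-2}$ times a homogeneous unit. The two units have equal degree, so they agree in $Q'/v=\mathbb F_2[t^{\pm1}]$. Hence $\epsilon=(\omega+\omega')\theta$ for some $\theta\in Q'$. Since $v$ is a nonzerodivisor, $\theta$ is invariant, and $\epsilon=(1+\gamma)(\omega\theta)$. Clearing denominators, some invariant homogeneous $s\notin\mathfrak p$ kills $[\epsilon]$.

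*Step 3.* The annihilator of $[\epsilon]$ in $Q^\gamma$ contains $s$ and all $t_i+t_i'$. At a common zero of these elements in $\operatorname{Spec}Q$ we have $f=g$. Then $(f+1)^2\equiv0$ modulo $F^{2m-1}$, which forces $t_i=0$ for $1\le i<m$. Now $s=0$ forces $t=0$. As $Q$ is integral over $Q^\gamma$, the annihilator contains a power of $tt'$. ∎

## 3. Geometric fixed points

### Conventions

Let $C=C_4/C_2$. We work with spectra with $C$-action in the Borel sense. Write $\pi_eK$ for underlying homotopy, and put
$$\pi_{e,\phi}K=\pi_0\big((\Sigma^{-\phi-(e-\phi)\sigma}K)^{hC}\big).$$
With $a=a_\sigma$, the cofiber sequence $C_+\to S^0\to S^\sigma$ gives an exact sequence
$$\pi_{e+1,\phi}K\xrightarrow{a}\pi_{e,\phi}K\xrightarrow{\mathrm{res}}\pi_eK\xrightarrow{\mathrm{tr}}\pi_{e,\phi-1}K\xrightarrow{a}\pi_{e-1,\phi-1}K.\tag{5}$$
We suppress signs, which play no role. We use three standard facts.

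* **(F1)** If $\pi_iK=0$ for $i\ge e$, then $\pi_{e,\phi}K=0$.
* **(F2)** The map $\pi_{e,\phi}K\to\pi_\phi K^{tC}$ is surjective if $\pi_iK=0$ for $i<e$. It is bijective if $\pi_iK=0$ for $i\le e$.
* **(F3)** If $K$ is induced, then $a$ acts as zero. So res is injective and tr is surjective.

Let $Z_m(n)$ be $\Phi^{C_2}$ of the slice $2n$-connective cover of $X_m$. It is $n$-connective, and it equals $Z_m:=\Phi^{C_2}X_m$ for $n\le0$. We call $n$ the weight. We allow $m=0$, where $X_0=H\underline{\mathbb Z}$.

The $RO(C_4)$-graded slice spectral sequence maps to the spectral sequence of $\pi_{*,*}Z_m(\bullet)$, with $a_\lambda\mapsto1$. A slice differential $d_{2k+1}$ raises weight by $k$.

### Results used

**(K1) Slice theorem** [HHR16, §6; Wu, §5.4]. Let $A=\Phi^{C_2}S^0[C_4\cdot t_1,\dots,C_4\cdot t_m]$, and let $A(n)$ be its ideal of monomials of weight $\ge n$. Then $Z_m(n)=Z_m\otimes_AA(n)$ and $Z_m\otimes_AS^0=Z_0$. The ring $A$ acts through $\Phi^{C_2}MU^{((C_4))}$.

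**(K2) $C_2$-differentials** [DLS, Theorem 2.3]. The spectral sequence of $\pi_*Z_m(\bullet)$ starts from $\bar R_m[b]$. Here $b=u_{2\sigma_2}/a_{\sigma_2}^2$ has degree 2 and weight 0, and degree equals weight on $\bar R_m$. The differentials are generated under the Leibniz rule by $b^{2^{i-1}}\mapsto v_i$, for $1\le i\le2m$.

**(K3) Slice differentials** [HHR16, Theorem 9.9; Wu, §5.4]. For $1\le q\le m$,
$$d_{2^{q+2}-3}(u_\sigma^{2^q})=D_qa_\lambda^{2^q-1}a_\sigma^{2^{q+1}-1}.$$
After applying $\Phi^{C_4}$, the slice spectral sequence starts from $\mathbb F_2[D_1,\dots,D_m][u^2]$, where $u^2=u_{2\sigma}/a_\sigma^2$. Its differentials are generated by $u^{2^q}\mapsto D_q$. Here $D_q$ has degree $2^q-1$ and weight $2(2^q-1)$. In $MU^{((C_4))}$, the class $u^{2M}$ is a cycle on all pages up to and including the last of these differentials.

**(K4) Algebra structure** [BHLSZ, Theorem 1.2]. Let $H=H\mathbb F_2$ and $\mathcal A=H\otimes H$. The $\mathcal A$-module $L_m=\mathcal A/(\xi_{m+1},\xi_{m+2},\dots)$ is an associative $\mathcal A$-algebra. So is its conjugate.

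### Consequences

By (K2) and Lemma 2.1,
$$\pi_*Z_m=\bigoplus_{k\ge0}\Lambda_m\cdot b^{kM^2}.$$
In particular $\pi_{2kM^2}Z_m=\mathbb F_2$, and this group maps isomorphically to $\pi_{2kM^2}Z_0$. There is also a gap:
$$\pi_eZ_m=0\quad\text{for }2\mu^2<e<2M^2.\tag{6}$$

**Lemma 3.1.** *Let $m\ge1$ and $n\ge0$. Suppose $i<n+M^2$ or $i=n+2M^2-3$. Then*
$$tt':\pi_{i-2\mu}Z_m(n+1-2\mu)\to\pi_iZ_m(n+1)$$
*is injective.*

*Proof.* It suffices to check this on the associated graded of the finite weight filtration. Fix a target weight $w\ge n+1$ and write $i=w+2j$. Then $0\le j<M^2$. Let $s\le2m$ be maximal with $w-(2^s-1)\ge n+1$. In both truncated spectral sequences, the differentials that can hit this spot are those belonging to $v_1,\dots,v_s$.

Suppose $j\ne0$, with 2-adic valuation $\nu<2m$. By (K2), the two graded pieces are homogeneous components of
$$(v_1,\dots,v_\nu)/(v_1,\dots,v_{\min(s,\nu)}),$$
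and Lemma 2.1(b) applies.

If $j=0$, they are components of $\bar R_m/(v_1,\dots,v_s)$. The same lemma applies unless $s=2m$. In that case $i=w\ge n+M^2$, so $i=n+2M^2-3$. The source is then the part of $\Lambda_m$ in degree $i-2\mu>2\mu^2$, which is zero. ∎

In $Z_0$ the class $u_{2\sigma}$ is invertible, since it restricts to 1. Put $B_0=u_\lambda u_{2\sigma}^{-1}\in\pi_{2,0}Z_0$. It restricts to $b$. The relations $a_\sigma^2u_\lambda=2a_\lambda u_{2\sigma}$ and $2a_\sigma=0$ in $H\underline{\mathbb Z}$ give $a^3B_0=0$.

**Lemma 3.2.**

(a) *Additively, $\pi_*Z_m^{tC}=\mathbb F_2[u^{\pm2M}]$. There is a class $U_m\in\pi_{0,2M}Z_m$ with $\mathrm{res}\,U_m=1$.*

(b) *If $n\ge0$ and $\phi\equiv\lfloor n/2\rfloor\pmod M$, then $\pi_\phi Z_m(n+1)^{tC}=0$.*

*Proof.* The cofiber of $B_0$ on $Z_0$ is $H$, and $B_0$ acts as zero on $\pi_*Z_0^{tC}$. This gives exact sequences
$$0\to\pi_\phi Z_0^{tC}\to\pi_\phi H^{tC}=\mathbb F_2\to\pi_{\phi-1}Z_0^{tC}\to0 .$$
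The unit is nonzero, so $\pi_*Z_0^{tC}=\mathbb F_2[u^{\pm2}]$.

Induced slice cells have trivial Tate construction. So the spectral sequence of $Z_m(\bullet)^{tC}$ starts from $\mathbb F_2[D_1,\dots,D_m][u^{\pm2}]$. It is obtained from that of (K3) by inverting $u^{2M}$. After the $m$-th family of differentials, only $\mathbb F_2[u^{\pm2M}]$ remains.

The filtration is complete, since the connectivity of $Z_m(n)$ tends to infinity. Each bidegree is finite. Hence this spectral sequence and its truncations converge.

By (F2), the class $u^{2M}$ lifts to some $U_m\in\pi_{0,2M}Z_m$. Its image in $\pi_{0,2M}H\cong\pi_0H$ is nonzero, so $\mathrm{res}\,U_m=1$. This proves (a).

For (b), put $p_0=\lfloor n/2\rfloor$. In positive weight, the permanent cycles are spanned by the monomials $D^\alpha u^J$ with $2^{q+1}\mid J$, where $D_q$ is the variable of least index in $D^\alpha$. Such a monomial is hit by $D^\alpha D_q^{-1}u^{J+2^q}$.

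Suppose it has degree $\phi$ and weight $2p\ge n+1$. Then $p>p_0$ and $p=\phi-J\equiv p_0\pmod{2^q}$. Hence $p-(2^q-1)>p_0$. So the source also has weight $\ge n+1$, and the monomial is a boundary in the truncated spectral sequence. ∎

**Lemma 3.3.** *$Z_m$ is a $C$-equivariant associative $\mathcal A$-algebra, and $A$ acts through $\mathcal A$. All powers of the nonzero element of $\pi_{2M^2}Z_m$ are nonzero.*

*Proof.* Geometric fixed points take $N(K)$ to $\Phi^{C_2}K\otimes\Phi^{C_2}K$ with the swap action [MSZ23, Theorem 1.1]. So $\Phi^{C_2}BP^{((C_4))}=\mathcal A$, and $\Phi^{C_2}MU^{((C_4))}=MO\otimes MO$ acts on it through the $E_\infty$ truncation $MO\to H$.

The $t_i$ are the coefficients of the isomorphism between the two orientations. They therefore map to Milnor's generators $\xi_i$, or to their conjugates, according to convention. By the definition of the quotient $X_m$,
$$Z_m\simeq\mathcal A\otimes_{\mathcal A\otimes\mathcal A}(L_m\otimes L_m),$$
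where $\mathcal A\otimes\mathcal A\to\mathcal A$ is $x\otimes y\mapsto x\,\gamma y$. This relative norm is symmetric monoidal in $L_m$, so (K4) gives the algebra structure.

The truncation $L_m\to H=L_0$ is an algebra map, and it induces the quotient $Z_m\to Z_0=H\otimes_{\mathcal A}H$. By Bökstedt's theorem (see [BHLSZ, §2.1]), the target has homotopy ring $\mathbb F_2[b]$. The last claim follows. ∎

## 4. The periodicity class

**Lemma 4.1.** *Suppose $B\in\pi_{2M^2,\phi}Z_m$ has $\mathrm{res}\,B\ne0$. Then:*

(a) *$a^{4M-2}B\ne0$;*

(b) *the cofiber $Z_m/B$ has underlying homotopy only in degrees $0,\dots,2\mu^2$.*

*Proof.* The composite $\mathrm{res}\circ\mathrm{tr}=1\pm\gamma$ vanishes on $\pi_{2M^2}Z_m=\mathbb F_2$. So $B$ is not a transfer, and $aB\ne0$. By (5) and (6), $a$ is injective on $\pi_{e,\phi}Z_m$ for $2\mu^2<e<2M^2$. Since $2M^2-2\mu^2=4M-2$, this proves (a).

By Lemma 3.3, $\pi_*Z_m$ is free over $\Lambda_m$ on the powers of $\mathrm{res}\,B$. This gives (b). ∎

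For $m\ge1$, let $\bar Z(n)$ be the cofiber of
$$D:\Sigma^{\mu(1+\sigma)}Z_m(n-2\mu)\to Z_m(n),$$
the map induced by right multiplication by $D$ on $A$. Put $\bar Z=\bar Z(0)$.

The quotient of monomial ideals $(t,t')/(tt')$ of $A$ is the sum of two $A$-modules interchanged by $C$. One consists of the monomials divisible by $t$, and the other of those divisible by $t'$. Therefore (K1) gives cofiber sequences
$$J(n)\to\bar Z(n)\to Z_{m-1}(n),\qquad\text{with } J(n)\text{ induced}.\tag{7}$$

**Proposition 4.2.** *For each $m\ge0$ there is $B_m\in\pi_{2M^2,\mu M}Z_m$ with $\mathrm{res}\,B_m\ne0$ and $a^{4M-1}B_m=0$. For $m\ge1$ it satisfies*
$$a^{2M}B_m=D^M .$$

*Proof.* We have already constructed $B_0$. Let $m\ge1$, and assume the result for $m-1$.

The class $D^M$ lies in $\pi_{2\mu M,\mu M}Z_m$, and $2\mu^2<2\mu M<2M^2$. By (5) and (6), we can write $D^M=a^{2M}B$ with $B\in\pi_{2M^2,\mu M}Z_m$.

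By (F2) and Lemma 3.2(a), $a^{2M-1}D$ lies in $\pi_{-1,\mu}Z_m=\pi_\mu Z_m^{tC}=0$. Hence $a^{4M-1}B=0$. It remains to prove that $\mathrm{res}\,B\ne0$.

*Step 1: $a^{2M}$ kills $\pi_{e,\phi}\bar Z$ for $e\ge M^2/2$.* By Lemma 4.1(b) and (F1), every element of $\pi_{e,\phi}Z_{m-1}$ in this range is a multiple of $B_{m-1}$. It is therefore killed by $a^{2M-1}$. Now apply (7) and (F3).

*Step 2: for $e_0=2\mu M+1$, the map $\mathrm{res}:\pi_{e_0,\mu M+1}\bar Z\to\pi_{e_0}\bar Z$ is zero.* The long exact sequence for $\bar Z$, together with (6), gives
$$\pi_{e_0}\bar Z=\mathbb F_2,\qquad \pi_e\bar Z=0\ \text{ for } e_0<e<2M^2 .\tag{8}$$
The class $B_{m-1}^4U_{m-1}\in\pi_{2M^2,\mu M}Z_{m-1}$ restricts to $b^{M^2}$. This restriction lifts to $\pi_*Z_m$, and hence to $\pi_*\bar Z$. By (7) and (F3), the class itself lifts to some $\beta\in\pi_{2M^2,\mu M}\bar Z$.

The image of $\beta$ in $Z_{m-1}$ is not a transfer, as in Lemma 4.1. So $a\beta\ne0$, and (8) shows that $a^{2M-1}\beta\in\pi_{e_0,\mu M}\bar Z$ is nonzero. By Step 1 it is killed by $a$, so it is a transfer. Thus the transfer $\mathbb F_2=\pi_{e_0}\bar Z\to\pi_{e_0,\mu M}\bar Z$ is injective. The claim follows from (5).

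*Step 3.* Suppose $\mathrm{res}\,B=0$. Then $B$ is divisible by $a$. By Step 1, $a^{2M-1}B$ maps to zero in $\bar Z$. Write $a^{2M-1}B=D\zeta$. Then
$$D(D^\mu-a\zeta)=0,$$
so $D^\mu-a\zeta=\partial\eta$ for some $\eta\in\pi_{e_0,\mu M+1}\bar Z$. Restricting gives $\partial(\mathrm{res}\,\eta)=(tt')^\mu$, which is nonzero by Lemma 2.1(c). This contradicts Step 2. ∎

## 5. Excluding shorter differentials

**Lemma 5.1.** *Let $m,n,l\ge0$, $\varepsilon\in\{0,2\}$ and $\phi\equiv\lfloor n/2\rfloor\pmod M$. Then*
$$\pi_{n+2lM^2-\varepsilon,\ \phi}\,Z_m(n+1)=0 .$$

*Proof.* Since $Z_0(n+1)=0$, we may assume $m\ge1$. The case $l=0$ follows from (F2) and Lemma 3.2(b).

Multiplication by $B_m$ is $\mathcal A$-linear, hence $A$-linear. So it acts on $Z_m(n+1)$, with cofiber
$$K=(Z_m/B_m)\otimes_AA(n+1).$$
Nonequivariantly, $S^0$ is the Koszul $A$-module on the $t_i$ and $t_i'$. Its cells have dimension at most $2\sum_{i=1}^m2^i=4\mu$. Hence $A/A(n+1)$ is a finite cell $A$-module of dimension at most $n+4\mu$.

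By Lemma 4.1(b), the homotopy of $(Z_m/B_m)\otimes_AA/A(n+1)$ lies in degrees at most
$$2\mu^2+n+4\mu=n+2M^2-2 .$$
Since also $2\mu^2<2M^2-2$, we get $\pi_iK=0$ for $i\ge n+2M^2-2$.

By (F1), multiplication by $B_m$ maps onto $\pi_{e,\phi}Z_m(n+1)$ whenever $e\ge n+2M^2-2$. The second degree of $B_m$ is divisible by $M$, so induction on $l$ finishes the proof. ∎

**Proposition 5.2.** *Let $m\ge1$ and $n\ge0$. Suppose that*
$$\phi\equiv\lfloor n/2\rfloor\pmod{M/2},\qquad e-n\in\{M^2/2,\ M^2,\ 2M^2-2\}.$$
*Then*
$$D:\pi_{e-1-2\mu,\ \phi-1-\mu}\,Z_m(n+1-2\mu)\to\pi_{e-1,\ \phi-1}\,Z_m(n+1)$$
*is injective.*

*Proof.* An element of the kernel has the form $\partial\xi$ with $\xi\in\pi_{e,\phi}\bar Z(n+1)$. Lemma 5.1 for $m-1$, with $l=1$, $2$ or $4$, gives $\pi_{e,\phi}Z_{m-1}(n+1)=0$. By (7) and (F3), $\xi=\mathrm{tr}\,\xi_0$ for an underlying class $\xi_0$.

The class $\partial\xi_0$ is killed by $tt'$, so it is zero by Lemma 3.1 with $i=e-1$. Hence $\partial\xi=\mathrm{tr}\,\partial\xi_0=0$. ∎

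We next name the homotopy classes we need. Let $D^\alpha$ be a monomial of weight $2p>0$, and let $D_q$ be its variable of least index. Let $J$ be divisible by $M$ and by $2^{q+1}$, and let $s\ge1$.

The monomial $D^\alpha u^J$ is a boundary in the spectral sequence of Lemma 3.2, so it lifts to $\pi_{p+J}Z_m(2p)^{tC}$. By (F2), this gives a class
$$[a^sD^\alpha u^J]\in\pi_{2p-s,\ p+J}\,Z_m(2p).$$
Its leading term is the image of the slice class $a_\sigma^sD^\alpha u_\sigma^J$. The leading term determines it, because (F2) and Lemma 3.2(b) give
$$\pi_{2p-s,\ p+J}\,Z_m(2p+1)=0.\tag{9}$$
These classes are therefore compatible with multiplication by $D$ and with the map $Z_m\to Z_{m-1}$.

Fix $j\ge0$ and consider the following three cases.

| Case | $y_0$ | $n_1$ | $r$ |
|---|---|---|---|
| I | $[a^{2M-2}D^Mu^{2Mj}]$ | $\mu^2$ | $2M^2+4M-5$ |
| II ($m\ge2$) | $[a^{M-2}D_{m-1}^{M/2}u^{Mj}]$ | $1$ | $M^2+2M-5$ |
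| III | $[aD^M]$ | $0$ | $4M^2-3$ |

For $k\ge0$, put $y_k=D^ky_0$, let $w_k$ be its weight, and put $n_k=n_1+2\mu(k-1)$. In each case $r=2(w_k-n_k)+1$.

**Proposition 5.3.** *In each case, and for every $k\ge0$, the image of $y_k$ in $\pi_{*,*}\big(Z_m(n_k+1)/Z_m(w_k+1)\big)$ is nonzero. Consequently the corresponding slice class, multiplied by any power of $a_\lambda$, is nonzero on $E_r$.*

*Proof.* We first show that $y_0$ is nonzero in $\pi_{*,*}Z_m$. The class $U_m^j$ restricts to 1, so it lifts $u^{2Mj}$. We use Proposition 4.2 in each case.

* In case I, $y_0$ maps to $a^{4M-2}B_mU_m^j$.
* In case II, its image in $Z_{m-1}$ is $a^{2M-2}B_{m-1}U_{m-1}^j$.
* In case III, it maps to $a^{2M+1}B_m$, and $2M+1\le4M-2$.

All three are nonzero by Lemma 4.1(a). In particular $y_0$ is nonzero in $Z_m(n_0+1)$.

For $k\ge1$, let $(e-1,\phi-1)$ be the bidegree of $y_k$. Then $e-n_k$ equals $M^2$, $M^2/2$ and $2M^2-2$ in cases I, II and III respectively.

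The number $\phi-\lfloor n_k/2\rfloor$ does not depend on $k$. For $k=1$, both of its terms are divisible by $M/2$. In case I this uses $\lfloor\mu^2/2\rfloor=M(M-2)/2$. So Proposition 5.2 shows inductively that $y_k\ne0$ in $Z_m(n_k+1)$. By (9), it remains nonzero modulo $Z_m(w_k+1)$.

Finally, a class of weight $w_k$ that is a boundary before page $r$ vanishes in $Z_m(n_k+1)/Z_m(w_k+1)$. So the leading term of $y_k$ is nonzero on $E_r$, and so is any slice class mapping to it. ∎

**Proof of Theorem A.** For sufficiency, map to $X_q$. This reduces us to $q=m$ and $h=2m$.

A monomial of $P$ divisible by some $T_i$ with $i<m$ contributes to (2) a multiple of the target of
$$d_{2^{i+2}-3}\big(u_\sigma^{2Mj+2^i}\big)=D_i\,u_\sigma^{2Mj}a_\lambda^{2^i-1}a_\sigma^{2^{i+1}-1}.$$
This contribution is zero on $E_r$. Even coefficients contribute zero, since $2a_\sigma=0$.

What remains has the form $D^ku_\sigma^{2Mj}a_\lambda^la_\sigma^{2M-2}$. By case I, this is nonzero on $E_r$ for all $l$ and all $k\ge M$. Since $D$ is a permanent cycle, it is nonzero for smaller $k$ too.

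For necessity, let $q=m$. The same observation shows that (2) is inessential unless $P$ contains a pure power of $T_m$ with odd coefficient. Suppose it does. Apply to (1) the map $R_m\to\mathbb F_2[t]$ that sends $t_m,t_m'$ to $t$ and the other generators to zero. This map kills $c+\gamma c$ and every $v_k$ with $k<2m$, but it does not kill the term $P$. Hence $h=2m$. ∎

**Proof of Theorem B.** The identity is Proposition 2.2. The target of the resulting differential is $D_{m-1}^{M/2}D\,u_\sigma^{Mj}a_\sigma^{M-2}$ times a power of $a_\lambda$. Its length is $M^2+2M-5$. Apply case II. ∎

## 6. Lubin–Tate theory

We use three further results.

**(K5)** For a finite field $\kappa$ of characteristic 2, the model of [BHSZ] has
$$E_*=W(\kappa)[t_i,t_i'\ (i<m),\ z^{\pm1},(\gamma z)^{\pm1}]^\wedge_{\mathfrak m},\qquad \mathfrak m=(2,\ t_i,t_i'\ (i<m),\ z-\gamma z),$$
with $|z|=2$. By [QZ, Theorem 3.4], its orientation factors through an equivariant map $X_m\to E$. On homotopy this is the ring map with $t_i\mapsto t_i$ for $i<m$ and $t\mapsto z^\mu$.

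**(K6)** By [HS], every element of $E_{2j}$ lifts to $\pi^{C_2}_{j(1+\sigma_2)}E$. The integer periods of $E$ as a $C_2$-spectrum are the multiples of $2^{2m+2}=4M^2$.

**(K7)** The norm differentials of [HHR17, Theorem 4.7], applied to (K2), are
$$d_{2^{i+2}-3}\big(a_\sigma N(u_{2\sigma_2}^{2^{i-1}})\big)=N(v_i)\,a_\lambda^{2^{i+1}-1},\qquad 1\le i\le 2m.$$
By naturality they also hold in the homotopy fixed point and Tate spectral sequences.

Put $Y(n)=(\tau_{\ge2n}X_m)^{tC_2}$. For bounded below $K$ one has $K^{tC_4}\simeq(K^{tC_2})^{hC}$ [NS, Lemma II.4.1]. So the spectral sequence of $\pi_{*,*}Y(\bullet)$ is the $C_4$-Tate spectral sequence of $X_m$, with the invertible class $a_\lambda$ set equal to 1.

There is a natural filtered map $Z_m(\bullet)\to Y(\bullet)$. On the underlying homotopy of the graded pieces it is the inclusion $\bar R_m[b]\subset\bar R_m[b^{\pm1}]$.

From now on, $r=4M^2-3$.

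**Lemma 6.1.** *In the Tate spectral sequence of $X_m$, we have $a_\sigma D^k\ne0$ on $E_r$ for all $k\ge0$.*

*Proof.* Take case III. The cofiber of
$$Z_m(n_k+1)/Z_m(w_k+1)\to Y(n_k+1)/Y(w_k+1)$$
has homotopy only in degrees $\le w_k-2$. By (F1), the map is injective on $\pi_{w_k-1,*}$, where $y_k$ lies. Now apply Proposition 5.3. Smaller exponents of $D$ follow because $D$ is a permanent cycle. ∎

**Lemma 6.2.** *In the Tate spectral sequence of $E$, we have $1\ne0$ on $E_r$. Moreover, every element of $E_0^{C_4}$ is a permanent cycle in the homotopy fixed point spectral sequence.*

*Proof.* Let $C_4$ act on $\bigoplus_k\pi^e_{4k}X_m$, with the action in degree $4k$ twisted by $(-1)^k$. Let $S$ be the ring of invariants. It is Noetherian, and $R_m$ is finite over it.

The ring $S$ is spanned by transfers from $C_2$ and monomials in the $D_i$. These come from homotopy classes of $MU^{((C_4))}$ in degrees $k(1+\sigma+\lambda)$. So the Tate spectral sequence of $X_m$ is $S$-linear. Let $\mathfrak n\subset S$ be generated by the transfers and $D_1,\dots,D_{m-1}$. Then $S/\mathfrak n=\mathbb F_2[D]$.

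*Base change.* Let $S'$ be the degreewise $\mathfrak n$-adic completion of
$$W(\kappa)\otimes S[\delta^{\pm1}]/(\delta^\mu-D).$$
It is flat over $S$, and $\mathfrak nS'\ne S'$. We claim that $\delta\mapsto z\gamma z$ gives an isomorphism $R_m\otimes_SS'\cong E_*$.

Modulo 2, the ideal $\mathfrak n$ contains $t^2+t'^2$, and also $tt_i+t't_i'$ and $t_it_i'$ for $i<m$. So after inverting $D$, the radical of $\mathfrak nR_m$ is $(2,\ t_i,t_i'\ (i<m),\ t-t')$. In the completion, $t'/t$ has a unique $\mu$-th root $\theta\equiv1$, because $\mu$ is odd. The assignments $z\mapsto t(\theta/\delta)^{(\mu-1)/2}$ and $\gamma z/z\mapsto\theta$ define the inverse isomorphism.

By flatness, $S'$ is the ring of twisted invariants in $\bigoplus_kE_{4k}$. Modulo transfers it is $\kappa[[D_1,\dots,D_{m-1}]][\delta^{\pm1}]$, completed degreewise. The norm is additive modulo transfers and $\kappa$ is perfect. So each homogeneous element of $S'$ is a norm plus a transfer, and is a permanent cycle by (K6). This proves the second assertion.

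We thus have a map of Tate spectral sequences $E_*(X_m)\otimes_SS'\to E_*(E)$. By flatness it is an isomorphism on $E_2$, and hence on every page.

*The annihilator of $a_\sigma$.* Let $\mathfrak a\subset S$ be the annihilator of $a_\sigma\in E_r(X_m)$. It is homogeneous and contains all transfers. By (K7), it contains $N(v_{2i})$ for $i<m$. By (4),
$$N(v_{2i})\equiv D_i^{2^i+1}\quad\text{modulo transfers and }D_1,\dots,D_{i-1}.$$
So $\mathfrak n\subset\sqrt{\mathfrak a}$. By Lemma 6.1, $D\notin\sqrt{\mathfrak a}$. Since $S/\mathfrak n=\mathbb F_2[D]$ and $\mathfrak a$ is homogeneous, we conclude that $\mathfrak a\subset\mathfrak n$.

The class $a_\sigma$ therefore generates the nonzero submodule $S'/\mathfrak aS'$ of $E_r(E)$. In particular $1\ne0$ on that page. ∎

**Proof of Theorem C(2).** Let $\mathcal N=N(u_{2\sigma_2}^{M^2/2})$. It is a unit on $E_2$, in degree $M^2(1+\sigma-\lambda)$. By (K7),
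$$d_r(a_\sigma\mathcal N)=\pm D^{M+1}a_\lambda^{2M^2-1}.\tag{10}$$
The target is a unit in the Tate spectral sequence of $E$. By Lemma 6.2, (10) is essential there, and hence also in the homotopy fixed point spectral sequence.

The permanent cycle $a_\lambda^{2M^2-2}$ has filtration $r-1$. In the homotopy fixed point spectral sequence, only a differential of length less than $r$ could hit it. That would make $1=0$ on the Tate $E_r$-page. So it is nonzero on $E_\infty$. ∎

**Proof of Theorem C(1).** The first two generators are periods by [D+]. Let
$$V=M^2(2-\lambda)+M(1-\sigma).$$
The class $B_mU_m^{M/2+1}$ lies in $\pi_{2M^2,\,2M^2+M}Z_m$. Its image in $Y(0)$ is an element of $\pi_0(\Sigma^{-V}X_m)^{tC_4}$. Its leading term generates $\hat H^0(C_4;\mathbb Z)$, because its restriction to $C_2$ is nonzero.

The spectrum $\Sigma^{-V}X_m$ is connective, so this element lifts to the homotopy fixed points. The lift restricts to an odd element of $\pi_0X_m=\mathbb Z_{(2)}$. Mapping to $E$ shows that $V$ is a period.

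Conversely, consider any period. Subtracting a multiple of $1+\sigma+\lambda$, we may write it as $i+j\sigma$. By (K6), $4M^2$ divides $i+j$. Now
$$V+M^2(1+\sigma+\lambda)=(3M^2+M)+(M^2-M)\sigma$$
has dimension $4M^2$. So we may reduce further to a period $e(1-\sigma)$.

Suppose $2M\nmid e$. Since $2M(1-\sigma)$ is a period, so is $M(1-\sigma)$. Then so is
$$V-(M^2+M)(1-\sigma)=M^2(1+\sigma-\lambda).$$
Thus $\epsilon\mathcal N$ is a permanent cycle for some unit $\epsilon\in E_0^{C_4}$. By Lemma 6.2, $\epsilon^{-1}$ is a permanent cycle, so $a_\sigma\mathcal N$ is one too. This contradicts the essential differential (10). Hence $2M\mid e$, and $\mathbb L$ is as stated.

Finally, $RO(C_4)/\mathbb L$ is the quotient of $\mathbb Z\{1,\sigma\}$ by the vectors $(2M,-2M)$ and $(3M^2+M,\ M^2-M)$. Their entries have greatest common divisor $M$, and their determinant is $8M^3$. So the quotient is $\mathbb Z/M\oplus\mathbb Z/8M^2$.

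The lattice $\mathbb L'$ is obtained from the given basis of $\mathbb L$ by replacing $V$ with $2V$, so it has index 2. Since $M-1$ is odd, the $\sigma$-coefficient of a multiple of the second vector can be cancelled by the first exactly when that multiple is even. So the integer periods are the multiples of $8M^2=2^{2m+3}$. ∎
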